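\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\HT}{H_T^\bullet}

\title[Permutation actions and tautological classes]{Permutation actions on cyclic Quiver Grassmannians via Tautological Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
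Lanini and P\"utz showed that a product of symmetric groups acts on the torus equivariant cohomology of quiver Grassmannians for nilpotent representations of the equioriented cycle. They decomposed this action under a homogeneity assumption. We treat all nilpotent representations, with integer coefficients. We present the equivariant cohomology ring by invariant generators and relations, and give an explicit basis of invariant monomials in Chern classes. We also construct a Knutson-Tao basis on which Tymoczko's formula for the action holds in full generality.
\end{abstract}

\maketitle

\section*{Introduction}
A group action on a cohomology ring is best understood once it is visible on generators and relations. For the flag variety, Borel's presentation achieves this: the tautological Chern classes are invariant, and the symmetric group only permutes the equivariant parameters. For singular varieties such descriptions are harder to find. The classical examples are Springer fibres \cite{Ta82,GP92} and Spaltenstein varieties \cite{BO11}.

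Our starting point is the work of Lanini and P\"utz \cite{LP20,LP21} on the quiver Grassmannians $X=\Gr_{\mathbf e}(M)$, where $M$ is a nilpotent representation of the equioriented cycle $\Delta_n$. A torus $T$ acts on $X$, and the group $\SG$ permuting isomorphic summands of $M$ acts on $\HT(X)$. The main theorem of \cite{LP21} extends Tymoczko's results \cite{Ty08}. It says that, if $M$ is \emph{homogeneous}, then the rational equivariant cohomology is a direct sum of twisted trivial representations. Homogeneity makes the moment graph Palais-Smale, and the proof depends on this. The following question is left open there.
\begin{center}
\emph{What is the permutation representation when $M$ is not homogeneous?}
\end{center}

We answer it by determining the ring $\HT(X;\Z)$, together with its $\SG$-action, for every nilpotent $M$ and every $\mathbf e$ (Theorem~\ref{thm:main}). The ring is generated by the Chern classes of the tautological quotient bundles. There is one divisibility relation between their characteristic polynomials for each path in the quiver, and a path winding $t$ times around the cycle contributes a $t$-th divided difference. Generators and relations are invariant. Moreover, each fixed point $L$ determines a monomial $c^L$ in the Chern classes, read off from the coefficient quiver, and
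\[
\HT(X;\Z)=\bigoplus_{L\in X^T}\HT(\mathrm{pt};\Z)\,c^L,\qquad \sigma\cdot c^L=c^L\quad(\sigma\in\SG).
\]
The bare existence of an invariant basis can also be deduced from the general comparison of equivariant cohomology for a reductive group and its maximal torus \cite[\S1]{Br98}. That argument gives neither the basis nor the ring, and these are the substance of our theorem.

The closest earlier result on the ring is due to Cerulli Irelli, Esposito, Fang and Fourier \cite{CEFF}, who generalise a theorem of Lanini and Strickland \cite{LS19}. For quivers of type ${\tt A}$ they prove that $H^\bullet(\Gr_{\mathbf e}(M))$ is a quotient of the cohomology of a product of Grassmannians, and they ask for generators of the kernel. We solve this problem for the equioriented quiver, and extend both statements to the cycle (Corollary~\ref{cor:ordinary} and Example~\ref{ex:typeA}). Other orientations are not treated here. Generation by tautological classes is also known for rigid representations \cite{CEFR}, and it appears in recent work of Negu\c{t} \cite{Ne26}, together with a recursive description of quiver Grassmannians. Presentations are known for framed quiver moduli \cite{Re08} and, over $\mathbb Q$, for the juggling varieties $X(1,2,\omega)$ \cite{Pa25}; the products in another special cyclic family are studied in \cite{Lo24}. Our theorem covers all juggling varieties, a case left open in \cite{Pa25}.

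Our relations are modelled on Tanisaki's \cite{Ta82}. For the loop quiver they resemble the relations of $\mathfrak{sl}_2$ fusion products \cite{CV15}, and in that case the ordinary rational cohomology is known to be a space of invariants in the cohomology of a Springer fibre \cite{BM83}. The proof combines a stratification of the kind used in \cite{CEFR} with a spanning argument in the spirit of \cite{GP92}.

The last two sections remove homogeneity from the remaining results of \cite{LP21} on the action. Knutson-Tao classes (KT-classes) are no longer unique, but a natural choice satisfies Tymoczko's formula (Theorem~\ref{thm:KT}). Here we use dual bases as in \cite{Gr01} and Brion's geometric description of divided differences \cite[\S6]{Br97}. We deduce the decomposition for closed unions of cells, and criteria for the nil Hecke action to be faithful or cyclic.

\subsection*{Structure of the paper}
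Section~\ref{sec:gen} fixes notation. In Section~\ref{sec:taut} we prove generation by Chern classes. Section~\ref{sec:pres} contains the relations and the main theorem. Section~\ref{sec:KT} concerns KT-classes, and Section~\ref{sec:div} divided difference operators.

\section{Generalities on Cyclic Quiver Grassmannians}\label{sec:gen}
We recall the setting of \cite{LP20,LP21}. All varieties are complex, and all cohomology has integer coefficients.

\subsection{Nilpotent Representations and the Torus Action}
The quiver $\Delta_n$ has vertex set $\Z_n=\Z/n\Z$ and arrows $i\to i+1$. We view a representation as a graded space $M=\bigoplus_{i\in\Z_n}M^{(i)}$ with an operator $x$ of degree one, and we assume that $x$ is nilpotent. Then $M=U_1\oplus\dots\oplus U_d$, where $U_j$ has a homogeneous basis
\[
B_j=\{b_{j,0},\dots,b_{j,\ell_j-1}\},\qquad xb_{j,p}=b_{j,p+1},\qquad b_{j,\ell_j}:=0.
\]
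We call $B_j$ a \textbf{segment}, and number the summands so that isomorphic ones are consecutive. Let $B=\bigcup_jB_j$ and $B^{(i)}=B\cap M^{(i)}$. Write $m_i=\#B^{(i)}$, and let $v(b)\in\Z_n$ be the vertex of $b\in B$.

The quiver Grassmannian $X=\Gr_{\mathbf e}(M)$ consists of the $x$-stable graded subspaces $N\subset M$ with $\dim N^{(i)}=e_i$. Put $q_i=m_i-e_i$. The \textbf{tautological quotient bundle} $\cQ_i$ on $X$ has fibre $M^{(i)}/N^{(i)}$ and rank $q_i$.

The torus $T=(\C^*)^{d+1}$ has basic characters $\epsilon_1,\dots,\epsilon_d,\delta$. It acts on $b_{j,p}$ by the character
\[
w(b_{j,p})=\epsilon_j+p\delta,
\]
and hence on $X$ and on the $\cQ_i$. We write $R=\HT(\mathrm{pt})=\Z[\epsilon_1,\dots,\epsilon_d,\delta]$. The $w(b)$ are pairwise distinct. Thus the fixed points are the spans of the \textbf{successor closed} subsets $L\subset B$, those with $xL\subset L\cup\{0\}$, which have $e_i$ elements over each vertex $i$. We identify a fixed point with its subset, and write $f_L\in R$ for the restriction of $f\in\HT(X)$ to $L$.

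\subsection{Cells and Monomials}
Let $\chi$ be the cocharacter of $T$ which acts on $b_{j,p}$ with weight $j-d(\ell_j-p)$. These integers are pairwise distinct, and we order $B$ by them. The order has the following properties:
\begin{itemize}
\item[(O1)] the smallest element is the starting point of a longest segment;
\item[(O2)] if $b<b'$ and $xb'\neq0$, then $xb\neq 0$ and $xb<xb'$.
\end{itemize}
For $0\ne u\in M$ let $\ini(u)$ be the smallest basis vector occurring in $u$. For $N\in X$ put $\ini(N)=\{\ini(u)\mid 0\neq u\in N\}$. Then $\ini(N)=\lim_{\lambda\to0}\chi(\lambda)N\in X^T$, so the attractive locus of a fixed point $L$ is
\[
W_L=\{N\in X\mid \ini(N)=L\}.
\]
For distinct $K,L\in X^T$ we write $K<L$ if the smallest element of their symmetric difference lies in $L$. This is a total order.

\begin{defn}\label{def:monomial}
Let $L\in X^T$ and $\mathrm{top}(L)=L\setminus xL$. For $b\in\mathrm{top}(L)$ put
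\[
E_L(b)=\{b'\in B^{(v(b))}\setminus L\mid b'>b\},\qquad r_L(b)=\#E_L(b).
\]
Write $c_{i,r}=c_r^T(\cQ_i)$, with $c_{i,0}=1$. The \textbf{Chern monomial} and the \textbf{Euler class} of $L$ are
\[
c^L=\prod_{b\in\mathrm{top}(L)}c_{v(b),\,r_L(b)},\qquad
\Eu_L=\prod_{b\in\mathrm{top}(L)}\ \prod_{b'\in E_L(b)}\big(w(b')-w(b)\big).
\]
\end{defn}

Let $F_i(z)=\sum_{r=0}^{q_i}(-1)^rc_{i,r}z^{q_i-r}$ be the characteristic polynomial of $\cQ_i$. At a fixed point it restricts to
\begin{equation}\label{eq:Floc}
F_i(z)_L=\prod_{b\in B^{(i)}\setminus L}\big(z-w(b)\big).
\end{equation}

\subsection{Permutation Action}
Let $\SG\subset\SG_d$ be the group of permutations with $U_{\sigma(j)}\cong U_j$ for all $j$; it is called $\SG_{\underline k}$ in \cite{LP21}. It acts on $M$ by $\sigma b_{j,p}=b_{\sigma(j),p}$, and on $R$ by $\sigma\epsilon_j=\epsilon_{\sigma(j)}$, $\sigma\delta=\delta$. Its action on $X$ normalises that of $T$. The resulting action on $\HT(X)$ is by ring automorphisms and satisfies
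\begin{equation}\label{eq:action}
(\sigma\cdot f)_L=\sigma(f_{\sigma^{-1}L}),
\end{equation}
see \cite[\S4]{LP21}. By $\mathrm{Triv}^m$ we denote the twisted module $R$ with its invariant generator placed in degree $2m$.

\section{Tautological Classes}\label{sec:taut}
In this section we relate $X$ to two quiver Grassmannians of smaller representations, and deduce that the $c_{i,r}$ generate $\HT(X)$.

For inductive purposes we allow $B$ to be replaced by a successor closed subset, keeping $T$, $w$ and the order. Properties (O1) and (O2) persist. We also allow any $\mathbf q\in\Z_{\ge0}^{\Z_n}$, and write $X(M,\mathbf q)$ for the possibly empty variety of subrepresentations of codimension vector $\mathbf q$.

\subsection{Removing a Longest Segment}
Assume $B\ne\emptyset$. Let $b_\circ$ be its smallest element, let $h=v(b_\circ)$, and let $B_\circ$ be the segment starting at $b_\circ$, of length $\ell$. By (O1), $x^\ell M=0$. Define the subrepresentations
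\[
M'=\langle B\setminus\{b_\circ\}\rangle,\qquad M''=\langle B\setminus B_\circ\rangle,
\]
and put
\[
X'=X(M',\mathbf q-\mathbf 1_h),\qquad X''=X(M'',\mathbf q),
\]
with $X'=\emptyset$ if $q_h=0$. Primes will mark objects attached to $X'$ and $X''$. Note that $X'=\{N\in X\mid N\subset M'\}$ is closed in $X$.

\begin{lem}\label{lem:bundle}
The map $\pi\colon X\setminus X'\to X''$, $N\mapsto N\cap M''$, identifies $X\setminus X'$ equivariantly with the total space of $\cQ''_h\otimes\C_{-w(b_\circ)}$. On $X\setminus X'$ we have $\cQ_i\cong\pi^*\cQ_i''$ and $\ini(N)=B_\circ\sqcup\ini(\pi(N))$.
\end{lem}
\begin{proof}
Let $N\not\subset M'$. The image of $N$ in the uniserial representation $M/M''$ is not contained in the radical, so it is all of $M/M''$. Hence $\pi$ is a morphism. With $N''=\pi(N)$ we have $M''/N''\cong M/N$, which gives $\cQ_i\cong\pi^*\cQ_i''$.

There is $u\in M''^{(h)}$ with $b_\circ+u\in N$. It is unique modulo $N''^{(h)}$: its class corresponds to that of $-b_\circ$ in $M/N$. Conversely, let $N''\in X''$ and $u\in M''^{(h)}$ be arbitrary. Since $x^\ell u=0$, the space
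\[
N''\oplus\big\langle x^p(b_\circ+u)\mid 0\le p<\ell\big\rangle
\]
is a point of $X\setminus X'$. It depends only on $N''$ and the class of $u$. These two constructions are regular and mutually inverse. Rescaling $\gamma(b_\circ+u)$, for $\gamma\in T$, so that $b_\circ$ has coefficient one gives the twist by $-w(b_\circ)$.

Finally, $\ini(x^p(b_\circ+u))=x^pb_\circ$ by (O2). Thus $\ini(N)$ contains $B_\circ\sqcup\ini(N'')$, and both sets have $\dim N$ elements.
\end{proof}

The fixed points with $b_\circ\notin L$ are those of $X'$. For them the sets $\mathrm{top}(L)$ and $E_L(b)$ are the same for $M$ and $M'$. The other fixed points are $L=B_\circ\sqcup L''$ with $L''\in (X'')^T$. For them $\mathrm{top}(L)=\{b_\circ\}\sqcup\mathrm{top}(L'')$, we have $E_L(b_\circ)=B^{(h)}\setminus L$, and $E_L(b)=E_{L''}(b)$ for the remaining $b$. In particular, as formal monomials,
\begin{equation}\label{eq:rec}
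c^L=c_{h,q_h}\,c^{L''}.
\end{equation}

\subsection{Generation by Chern Classes}
The first part of the next statement recovers the cellular decomposition of \cite{LP20}.

\begin{prop}\label{prop:gen}
\begin{enumerate}
\item For $L\in X^T$, the union $\bigcup_{K\le L}W_K$ is closed. The cell $W_L$ is isomorphic to the $T$-module whose weights are the factors of $\Eu_L$.
\item The module $\HT(X)$ is concentrated in even degrees and embeds into $\bigoplus_{L\in X^T}R$.
\item It has an $R$-basis $\{f^L\}_{L\in X^T}$ of homogeneous polynomials in the $c_{i,r}$, with coefficients in $R$, such that $f^L_L=\Eu_L$ and $f^L_K=0$ for $K<L$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\#B$. If $B=\emptyset$, then $X$ is a point or empty.

Part (1) follows from Lemma~\ref{lem:bundle}. Indeed, for $L=B_\circ\sqcup L''$ we have $W_L=\pi^{-1}(W_{L''})$, and over $W_{L''}$ the vectors in $B^{(h)}\setminus L$ trivialise $\cQ''_h$ equivariantly.

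The Thom isomorphism gives $\HT(X,X')\cong H_T^{\bullet-2q_h}(X'')$. By induction the long exact sequence of the pair breaks up into
\[
0\to H_T^{\bullet-2q_h}(X'')\xrightarrow{\ \theta\ }\HT(X)\to\HT(X')\to0 .
\]
Put $\eta=(-1)^{q_h}F_h(w(b_\circ))\in\HT(X)$. By \eqref{eq:Floc}, $\eta_L=0$ if and only if $b_\circ\notin L$. On the zero section $X''$, the class $\eta$ is the Euler class of $\cQ''_h\otimes\C_{-w(b_\circ)}$. Therefore $\theta(g)$ vanishes on $(X')^T$, and its component at $L=B_\circ\sqcup L''$ is $\eta_Lg_{L''}$. As these $\eta_L$ are non-zero, (2) follows.

Let $g$ be a polynomial in the $c''_{i,r}$, and let $\tilde g$ be the same polynomial in the $c_{i,r}$. Comparing components shows $\theta(g)=\eta\tilde g$. For $L=B_\circ\sqcup L''$ we set $f^L=\theta(f^{L''})$, which is thus a polynomial in the $c_{i,r}$.

On $X'$ we have $F_h=(z-w(b_\circ))F'_h$, and $F_i=F'_i$ for $i\neq h$. So each $c'_{i,r}$ is an $R$-linear combination of restrictions of the $c_{i,s}$. For $b_\circ\notin L$ we can therefore lift the basis element of $\HT(X')$ indexed by $L$ to a homogeneous polynomial $f^L$ in the $c_{i,r}$. The exact sequence shows that the $f^L$ form a basis. Their components are as claimed, since the fixed points of $X'$ precede all the others.
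\end{proof}

\section{Presentation of the $T$-equivariant Cohomology}\label{sec:pres}
We now find all relations among the Chern classes, and deduce the structure of the permutation representation.

\subsection{Path Relations}
Regard the $c_{i,r}$, for $i\in\Z_n$ and $1\le r\le q_i$, as variables of degree $2r$. Let $A=R[c_{i,r}]$, so that $F_i\in A[z]$. For $k\ge0$ put
\[
C_{i,k}(z)=\prod_{b\in B^{(i)}\setminus x^kB}\big(z-w(b)\big),\qquad
m_{i,k}=\deg C_{i,k}=\dim M^{(i)}/x^kM^{(i-k)}.
\]
The numbers $m_{i,k}$ increase weakly with $k$ and are at most $m_i$.

Recall Newton's divided difference $F[z_0,\dots,z_t]$ of a polynomial $F$. It is linear in $F$, and sends $z^m$ to the complete symmetric polynomial of degree $m-t$ in $z_0,\dots,z_t$. If the differences of the nodes are invertible, then
\begin{equation}\label{eq:newton}
F[z_0,\dots,z_t]=\sum_{s=0}^t\frac{F(z_s)}{\prod_{s'\ne s}(z_s-z_{s'})}.
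\end{equation}
If all nodes equal $z$, it is the Hasse derivative $F^{[t]}(z)$, given by $z^m\mapsto\binom mt z^{m-t}$.

\begin{defn}\label{def:ideal}
Let $i\in\Z_n$ and $k=k_0+tn$ with $0\le k_0<n$ and $t\ge0$. The \textbf{path relation} for $(i,k)$ is
\[
F_i(z)\ \Big|\ C_{i,k}(z)\cdot F_{i-k}\big[z-k_0\delta,\ z-(k_0+n)\delta,\ \dots,\ z-k\delta\big].
\]
Let $I\subset A$ be the homogeneous ideal generated by the coefficients of the remainders of all right hand sides upon division by the monic polynomials $F_i$.
\end{defn}

The right hand side is zero for $t>q_{i-k}$, so this is a finite list of generators.

\begin{lem}\label{lem:hold}
The path relations hold in $\HT(X)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:gen}(2) it suffices to check them at each fixed point $L$, and we may work over the fraction field of $R$. Let $0\le k'\le k$ and $b\in B^{(i)}\setminus L$. If $b\notin x^{k'}B$, then $z-w(b)$ divides $C_{i,k}$. Otherwise $b=x^{k'}b'$ with $b'\notin L$, and $z-w(b)=(z-k'\delta)-w(b')$ divides $F_{i-k'}(z-k'\delta)_L$. The factors in \eqref{eq:Floc} are pairwise distinct, so
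\[
F_i(z)_L\ \big|\ C_{i,k}(z)\,F_{i-k'}(z-k'\delta)_L .
\]
Now apply \eqref{eq:newton} to the values $k'=k_0,k_0+n,\dots,k$. The differences of the nodes are non-zero multiples of $\delta$.
\end{proof}

\subsection{Spanning by Chern Monomials}
Setting $\epsilon_j=\delta=0$ turns $A$ into $\bar A=\Z[c_{i,r}]$. It turns $I$ into the ideal $\bar I$ defined by the relations
\[
(\mathrm P_{i,k})\qquad F_i(z)\ \big|\ z^{m_{i,k}}\,F_{i-k}^{[\lfloor k/n\rfloor]}(z).
\]
Taking $k=nq_i$ shows that they imply
\begin{equation}\label{eq:nilp}
F_i\mid z^{m_i}.
\end{equation}
The next two lemmas are the algebraic counterpart of Lemma~\ref{lem:bundle}, and we keep its notation. We write $[i=h]$ for $1$ if $i=h$ in $\Z_n$, and for $0$ otherwise.

\begin{lem}\label{lem:quot}
Let $q_h>0$, and identify $\bar A/(c_{h,q_h})$ with $\bar A'$. Then $\bar A/(\bar I,c_{h,q_h})$ is a quotient of $\bar A'/\bar I'$.
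\end{lem}
\begin{proof}
We work over $\bar A/(\bar I,c_{h,q_h})$, where $F_i=z^{[i=h]}F'_i$. We prove the relations $(\mathrm P'_{i,k})$ for $M'$ by induction on $k$. The case $k=0$ is trivial. For $k\ge\ell$ we have $m'_{i,k}=m_i-[i=h]$, and the relation follows from \eqref{eq:nilp} by cancelling $z^{[i=h]}$.

Let $0<k<\ell$ and $t=\lfloor k/n\rfloor$. The basis of $M'/x^kM'$ arises from that of $M/x^kM$ by removing $b_\circ$ and adding $x^kb_\circ$. Hence
\[
m'_{i,k}=m_{i,k}-[i=h]+[i-k=h].
\]
Cancel $z^{[i=h]}$ in $(\mathrm P_{i,k})$. If $i-k\neq h$, the result is $(\mathrm P'_{i,k})$. If $i-k=h$, the Leibniz rule for $F_h=zF_h'$ gives
\[
F'_i\ \big|\ z^{m'_{i,k}}(F'_h)^{[t]}+z^{m'_{i,k}-1}(F'_h)^{[t-1]},
\]
where the second summand is absent for $t=0$. For $t>0$, the vector $x^kb_\circ$ is counted by $m'_{i,k}$ but not by $m'_{i,k-n}$. Thus $m'_{i,k}-1\ge m'_{i,k-n}$, and the second summand is divisible by $F'_i$ by $(\mathrm P'_{i,k-n})$. So the first summand is too.
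\end{proof}

\begin{lem}\label{lem:colon}
We have $c_{h,q_h}\bar I''\subset\bar I$ in $\bar A=\bar A''$.
\end{lem}
\begin{proof}
We work over $\bar A/\bar I$. Fix $(i,k)$ and put $t=\lfloor k/n\rfloor$. Division with remainder by $F_i$ is linear, and $F_h(0)=\pm c_{h,q_h}$. So we must show that $F_i$ divides $F_h(0)\,z^{m''_{i,k}}F_{i-k}^{[t]}$. By Taylor's formula,
\[
F_h(0)=\sum_{s\ge0}(-z)^sF_h^{[s]}(z).
\]
It therefore suffices to prove, for each $s\ge 0$, that
\begin{equation}\label{eq:term}
F_i\ \big|\ z^{s+m''_{i,k}}\,F_h^{[s]}\,F_{i-k}^{[t]}.
\end{equation}
Let $0\le p_0<n$ satisfy $h+p_0=i$ in $\Z_n$, and put $p_s=p_0+sn$. The vectors of $B_\circ$ over $i$ are the $x^{p_s}b_\circ$ with $p_s<\ell$. Hence
\[
m_{i,k}=m''_{i,k}+\#\{s'\ge0\mid p_{s'}<\min(k,\ell)\}.
\]
If $p_s\ge\min(k,\ell)$, then $s+m''_{i,k}\ge m_{i,k}$, and \eqref{eq:term} follows from $(\mathrm P_{i,k})$.

If $p_s<\min(k,\ell)$, the same count gives $m_{i,p_s}=m''_{i,p_s}+s\le m''_{i,k}+s$. The relation $(\mathrm P_{i,p_s})$ reads $F_i\mid z^{m_{i,p_s}}F_h^{[s]}$, and again \eqref{eq:term} follows.
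\end{proof}

\begin{prop}\label{prop:span}
The monomials $c^L$, $L\in X^T$, span $\bar A/\bar I$ over $\Z$.
\end{prop}
\begin{proof}
We use induction on $\#B$. Let $B=\emptyset$. If $\mathbf q=0$, then $\bar A=\Z$ and $c^\emptyset=1$. Otherwise \eqref{eq:nilp} gives $1\in\bar I$.

Let $B\neq\emptyset$, and let $J$ be the ideal of $\bar A/\bar I$ generated by $c_{h,q_h}$. By Lemma~\ref{lem:colon}, multiplication by $c_{h,q_h}$ maps $\bar A/\bar I''$ onto $J$. By induction and \eqref{eq:rec}, $J$ is spanned by the $c^L$ with $b_\circ\in L$. If $q_h=0$, then $J$ is the whole ring. If $q_h>0$, then Lemma~\ref{lem:quot} and induction show that the quotient by $J$ is spanned by the $c^L$ with $b_\circ\notin L$.
\end{proof}

\subsection{The Permutation Representation}
We can now prove the main theorem. Its homogeneous case extends the main theorem of \cite{LP21} to integer coefficients.

\begin{thm}\label{thm:main}
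Let $M$ be any nilpotent $\Delta_n$-representation and $X=\Gr_{\mathbf e}(M)$.
\begin{enumerate}
\item The map $c_{i,r}\mapsto c_r^T(\cQ_i)$ is an isomorphism of graded $R$-algebras $A/I\cong\HT(X)$. Under it, $\SG$ fixes every $c_{i,r}$ and acts only on the coefficients $R$.
\item The Chern monomials $c^L$, $L\in X^T$, form an $\SG$-invariant $R$-basis. In particular, as a graded twisted $R$-module,
\[
\HT(X)\cong\bigoplus_{L\in X^T}\mathrm{Triv}^{\dim W_L},\qquad \dim W_L=\sum_{b\in\mathrm{top}(L)}r_L(b).
\]
\item The invariant ring $\HT(X)^{\SG}$ is the quotient of $R^{\SG}[c_{i,r}]$ by the path relations. It is free over $R^\SG$ with basis $\{c^L\}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:span} and the graded Nakayama lemma, the $c^L$ generate $A/I$ over $R$. Together with Lemma~\ref{lem:hold} and Proposition~\ref{prop:gen}, this gives surjections
\[
\bigoplus_{L\in X^T}R\longrightarrow A/I\longrightarrow\HT(X).
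\]
The outer modules are free of the same finite rank, so both maps are isomorphisms. Since $w(\sigma b)=\sigma w(b)$, formulas \eqref{eq:Floc} and \eqref{eq:action} show that each $F_i$ is invariant. This proves (1) and (2).

By (2), $\HT(X)^\SG=\bigoplus_LR^\SG c^L$. The $C_{i,k}$ are invariant, so the path relations are defined over $R^{\SG}$. The argument above, with $R^\SG$ in place of $R$, proves (3).
\end{proof}

Since $X$ is paved by affine spaces, $H^\bullet(X)=\HT(X)\otimes_R\Z$. This yields the following.

\begin{cor}\label{cor:ordinary}
The ring $H^\bullet(X)$ is the quotient of $\Z[c_{i,r}]$ by the relations $(\mathrm P_{i,k})$. It has the $\Z$-basis $\{c^L\}$, and $\SG$ acts trivially on it. If $\widetilde M$ is a degeneration of $M$, then $c_{i,r}\mapsto c_{i,r}$ defines a surjective ring homomorphism
\[
H^\bullet(\Gr_{\mathbf e}(\widetilde M))\to H^\bullet(\Gr_{\mathbf e}(M)).
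\]
\end{cor}
\begin{proof}
Only the last claim remains. Ranks cannot increase under degeneration, so $\widetilde m_{i,k}\ge m_{i,k}$. Hence each relation for $\widetilde M$ follows from the corresponding one for $M$.
\end{proof}

\begin{ex}\label{ex:typeA}
A representation of $1\to2\to\dots\to n$ is a $\Delta_n$-representation on which the arrow $n\to1$ is zero. Paths through this arrow have $m_{i,k}=m_i$, so their relations follow from \eqref{eq:nilp}. Thus $H^\bullet(\Gr_{\mathbf e}(M))$ is defined by
\[
F_i\mid z^{m_i},\qquad F_{i'}\mid z^{\,m_{i'}-\mathrm{rk}(M^{(i)}\to M^{(i')})}F_i\quad(i<i').
\]
The first relations define the cohomology of $\prod_i\Gr(e_i,M^{(i)})$. The second ones therefore generate the ideal asked for in \cite{CEFF}. This includes all linear degenerations of flag varieties.
\end{ex}

\begin{ex}
Let $n=1$, let $(\ell_1,\ell_2,\ell_3)=(4,2,2)$ and $\mathbf e=4$. This representation occurs in \cite[\S2]{LP21} and is not homogeneous. Here $\SG$ exchanges $\epsilon_2$ and $\epsilon_3$. Dropping the vertex from the notation, the nine fixed points give the invariant basis
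\[
1,\quad c_1,\quad c_1^2,\ c_2,\quad c_1c_2,\ c_3,\quad c_2^2,\ c_1c_3,\ c_4 .
\]
The ordinary cohomology is defined by the condition that $F$ divides $z^3F^{[1]}$, $z^6F^{[2]}$, $z^7F^{[3]}$ and $z^8$. The relation of lowest degree is $c_1^3=3c_1c_2-3c_3$.
\end{ex}

\section{Permutation Action and KT-classes}\label{sec:KT}
In this section we single out a KT-basis and compute the action of the simple reflections on it, without a Palais-Smale assumption.

By \cite[\S6]{LP20}, $X$ has finitely many one-dimensional $T$-orbits. The \textbf{moment graph} has vertex set $X^T$. Each such orbit gives an arrow $L\to K$, where $L$ and $K$ are its limits under $\chi(\lambda)$ for $\lambda\to0$ and $\lambda\to\infty$. The label is its tangent weight at $L$. By Proposition~\ref{prop:gen}(1), the arrows starting at $L$ are the coordinate axes of $W_L$. So there are $\dim W_L$ of them, their labels multiply to $\Eu_L$, and their targets satisfy $K<L$. We write $K\preceq L$ if there is a directed path from $L$ to $K$; this is a partial order.

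A \textbf{KT-class} for $L$ is a homogeneous class $p$ with $p_L=\Eu_L$ and with $p_K=0$ unless $K\succeq L$.

\subsection{A Distinguished KT-basis}
\begin{lem}\label{lem:closure}
If $K\in X^T$ lies in $\overline{W_L}$, then $K\preceq L$.
\end{lem}
\begin{proof}
Let $V=\overline{W_L}$ and $K\ne L$. The graph is finite and acyclic, so it suffices to find an arrow $K'\to K$ with $K'\in V$.

Let $\A$ be the standard affine chart of $\prod_i\Gr(e_i,M^{(i)})$ centred at $K$. It is a $T$-module, and $\A=\A^+\oplus\A^-$ according to the sign of the $\chi$-weights. Since $X\cap\A^+\subset W_K$, the dense subset $W_L$ of $V$ misses $\A^+$. So there is a sequence $y_s=(y_s^+,y_s^-)\to0$ in $V\cap\A$ with $y_s^-\ne0$. For large $s$ choose $0<\lambda_s\le1$ with $\|\chi(\lambda_s)y_s^-\|=1$. Then $\chi(\lambda_s)y_s^+\to0$, and a subsequence of $\chi(\lambda_s)y_s$ converges to a non-zero point of $V\cap\A^-$.

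Thus $\big((V\cap\A^-)\setminus\{0\}\big)/\chi(\C^*)$ is a non-empty projective $T$-variety, and it has a fixed point by Borel's theorem. This point is a one-dimensional $T$-orbit in $V\cap\A^-$, which gives the required arrow.
\end{proof}

Let $V\subset X$ be closed, irreducible and $T$-stable. Pairing with its equivariant fundamental class is an $R$-linear map $\int_V\colon\HT(X)\to R$ of degree $-2\dim V$. By localisation \cite[\S4.2]{Br97}, there are elements $e_K(V)$ in the fraction field of $R$ such that
\[
\int_Vf=\sum_{K\in V^T}e_K(V)f_K .
\]
If $V$ is smooth at $K$, then $e_K(V)^{-1}$ is the product of the tangent weights. We abbreviate $\int_L=\int_{\overline{W_L}}$.

\begin{prop}\label{prop:dual}
There are unique classes $p^L\in\HT(X)$, $L\in X^T$, such that $\int_Kp^L$ is $1$ for $K=L$ and $0$ otherwise. They are KT-classes and form an $R$-basis.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:gen}, the matrix $(\int_Kf^L)$ is unitriangular for the order $<$. So $f\mapsto(\int_Kf)_K$ is an isomorphism $\HT(X)\to\bigoplus_KR$, and the $p^L$ exist, are unique and homogeneous, and form a basis.

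By Lemma~\ref{lem:closure}, the matrix $\big(e_K(\overline{W_L})\big)_{L,K}$, extended by zero, is supported on the pairs with $K\preceq L$. Its diagonal entries are $\Eu_L^{-1}$. Its inverse $(p^L_K)_{K,L}$ is therefore supported on the pairs with $L\preceq K$, and has diagonal entries $\Eu_L$.
\end{proof}

\begin{rem}
If the moment graph is Palais-Smale, KT-classes are unique \cite[Lemma~2.16]{Ty08}. In that case the $p^L$ are the classes studied in \cite{LP21}.
\end{rem}

\subsection{Simple Reflections}
Let $\sigma_j=(j,j+1)\in\SG$ and $\alpha_j=\epsilon_{j+1}-\epsilon_j$. Put $a_j(L)=\#(L\cap B_j)$. The group $GL_2$ acts on $U_j\oplus U_{j+1}\cong U_j\otimes\C^2$. Together with $T$ it defines an action on $X$ of the group $G=GL_2\times(\C^*)^{d-1}$, which contains $T$ and $\sigma_j$.

\begin{lem}\label{lem:GL2}
Let $K\in X^T$. If $a_j(K)\ge a_{j+1}(K)$, then $\overline{W_K}$ is $G$-stable. If $a_j(K)<a_{j+1}(K)$, then $K\prec\sigma_jK$ and
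\begin{equation}\label{eq:P1}
\int_{\sigma_j\overline{W_K}}f=\int_Kf+\alpha_j\int_{\sigma_jK}f\qquad\big(f\in\HT(X)\big).
\end{equation}
\end{lem}
\begin{proof}
Let $M_{\ge b}$ be the span of all $b'\ge b$, and define $M_{>b}$ similarly. The number of $b'\ge b$ in $\ini(N)$ is $\dim(N\cap M_{\ge b})$. The vectors $b_{j,p}$ and $b_{j+1,p}$ are consecutive in $B$, so $G$ preserves $M_{\ge b}$ for all $b\notin B_{j+1}$. Hence, for $g\in G$, the sets $\ini(N)$ and $\ini(gN)$ agree outside $B_j\cup B_{j+1}$, and contain equally many elements of each pair $\{b_{j,p},b_{j+1,p}\}$. Being successor closed, they are equal or differ by $\sigma_j$. Thus $W_K\cup W_{\sigma_jK}$ is $G$-stable. This settles the case $a_j(K)=a_{j+1}(K)$.

Let $a_j(K)<a_{j+1}(K)$, and choose $p$ with $b_{j+1,p}\in K$ and $b_{j,p}\notin K$. For $N\in W_K\cup W_{\sigma_jK}$, the image of $N\cap M_{\ge b_{j,p}}$ in the plane $M_{\ge b_{j,p}}/M_{>b_{j+1,p}}$ is a line. This defines a $G$-equivariant map to $\mathbb P^1=G/G_0$, where $G_0$ is the stabiliser of $\langle b_{j+1,p}\rangle$. The fibre over the base point is $W_K$. Hence $G\times^{G_0}W_K\to W_K\cup W_{\sigma_jK}$ is bijective, and $W_{\sigma_jK}$ corresponds to a dense open subset. It follows that the proper map
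\[
G\times^{G_0}\overline{W_K}\longrightarrow X
\]
is birational onto $\overline{W_{\sigma_jK}}$. So $\overline{W_{\sigma_jK}}$ is $G$-stable, which proves the remaining case of the first claim. It contains $K$, so $K\prec\sigma_jK$ by Lemma~\ref{lem:closure}.

The two fixed points $G_0$ and $\sigma_jG_0$ of $\mathbb P^1$ have tangent weights $-\alpha_j$ and $\alpha_j$. Their equivariant classes thus satisfy $[\sigma_jG_0]-[G_0]=\alpha_j[\mathbb P^1]$. Pulling this back to $G\times^{G_0}\overline{W_K}$ and pushing it forward to $X$ gives \eqref{eq:P1}.
\end{proof}

In particular, $\sigma_jL\prec L$ if and only if $a_j(L)>a_{j+1}(L)$.

\begin{thm}\label{thm:KT}
Let $M$ be any nilpotent $\Delta_n$-representation. For $\sigma_j\in\SG$ and $L\in X^T$,
\[
\sigma_j\cdot p^L=\begin{cases}p^L+(\epsilon_j-\epsilon_{j+1})\,p^{\sigma_jL}&\text{if }\sigma_jL\prec L,\\ p^L&\text{otherwise.}\end{cases}
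\]
\end{thm}
\begin{proof}
We have $e_{\sigma_jK}(\sigma_jV)=\sigma_je_K(V)$, so \eqref{eq:action} gives $\int_V\sigma_j\cdot f=\sigma_j\big(\int_{\sigma_jV}f\big)$. By Lemma~\ref{lem:GL2},
\[
\int_K\sigma_j\cdot f=\begin{cases}\sigma_j\big(\int_Kf\big)-\alpha_j\,\sigma_j\big(\int_{\sigma_jK}f\big)&\text{if }K\prec\sigma_jK,\\ \sigma_j\big(\int_Kf\big)&\text{otherwise.}\end{cases}
\]
For $f=p^L$, the left hand side is the coefficient of $p^K$ in $\sigma_j\cdot p^L$.
\end{proof}

\section{Divided Difference Operators}\label{sec:div}
For $\sigma_j\in\SG$ consider the operator $(1-\sigma_j)/\alpha_j$. We call it $\partial_j$ on $R$ and $D_j$ on $\HT(X)$. Theorem~\ref{thm:main} shows that $D_j$ is defined over $\Z$, and that
\begin{equation}\label{eq:Dc}
D_j\Big(\sum_Lg_Lc^L\Big)=\sum_L\partial_j(g_L)\,c^L\qquad(g_L\in R).
\end{equation}
So the $D_j$ satisfy the same relations as the $\partial_j$: they square to zero and obey the braid relations. Taking products along reduced words defines $\partial_\sigma$ and $D_\sigma$ for $\sigma\in\SG$. Let $\omega$ be the longest element of $\SG$. Theorem~\ref{thm:KT} says that
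\begin{equation}\label{eq:Dp}
D_jp^L=\begin{cases}p^{\sigma_jL}&\text{if }a_j(L)>a_{j+1}(L),\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Permutation Action on Closed Unions of Cells}
The next result applies to $\bigcup_{K\preceq L}W_K$ for every $L$, because this union is closed by Lemma~\ref{lem:closure}. It therefore covers the cell closures considered in \cite[\S5.1]{LP21}.

\begin{cor}
Let $Y\subset X$ be a closed union of cells. The submodule $\bigoplus_{L\in Y^T}Rp^L$ is $\SG$-stable and restricts isomorphically onto $\HT(Y)$. For the resulting action,
\[
\HT(Y)\cong\bigoplus_{L\in Y^T}\mathrm{Triv}^{\dim W_L}.
\]
\end{cor}
\begin{proof}
An arrow starting in $Y^T$ ends in $Y^T$, so stability follows from Theorem~\ref{thm:KT}. Add the cells of $Y$ one at a time in the order $<$. The Thom sequences show, as in Proposition~\ref{prop:gen}, that $\HT(Y)$ embeds into $\bigoplus_{L\in Y^T}R$. They also show that $p^L$ restricts to a generator of the rank one submodule added with $W_L$, since $p^L_L=\Eu_L$ and $p^L_K=0$ for $K<L$. So the restrictions form a basis.

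Choose a homogeneous $s\in R$ with $\partial_\omega s=1$; up to sign, a product of staircase monomials will do. Put $g^L=D_\omega(sp^L)$. This class is invariant, because $D_jD_\omega=0$. The rule $D_j(af)=\partial_j(a)f+\sigma_j(a)D_jf$, for $a\in R$, and \eqref{eq:Dp} give
\[
g^L\in p^L+\sum_{K\prec L}Rp^K.
\]
Hence the $g^L$ with $L\in Y^T$ form a homogeneous invariant basis.
\end{proof}

\subsection{Nil Hecke Algebra Action}
Let ${}^0\mathcal H=\bigoplus_{\sigma\in\SG}\Z\partial_\sigma$, and assume $X\neq\emptyset$. Lanini and P\"utz ask when its action is faithful and when it is cyclic \cite[\S6.1]{LP21}. By \eqref{eq:Dc}, the module $\HT(X)$ is a direct sum of shifted copies of $R$. It is therefore always faithful, and it is never cyclic, since it has infinite rank over $\Z$. The example of non-faithfulness in \cite{LP21} is computed on KT-classes only. On their span both questions have a simple answer.

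\begin{prop}
Let $\Lambda=\bigoplus_L\Z p^L$. The ${}^0\mathcal H$-module $\Lambda$ is a direct sum of cyclic modules, one for each $\SG$-orbit in $X^T$. It is cyclic if and only if $\SG$ is transitive on $X^T$. It is faithful if and only if $\SG$ has a free orbit in $X^T$.
\end{prop}
\begin{proof}
By \eqref{eq:Dp}, each orbit spans a submodule. This submodule is generated by the unique $p^L$ in it for which the $a_j(L)$ decrease weakly along each block of isomorphic summands. These generators give a basis of $\Lambda/\sum_jD_j\Lambda$, which proves the first two claims.

Let $\sum n_\sigma\partial_\sigma\neq0$, and choose $\sigma$ of minimal length with $n_\sigma\ne0$. Left multiplication by $\partial_{\omega\sigma^{-1}}$ gives $n_\sigma\partial_\omega$. So $\Lambda$ is faithful if and only if $D_\omega\Lambda\ne0$. Each non-zero step in \eqref{eq:Dp} lowers by one the number of pairs $j<j'$ in the same block with $a_j(L)>a_{j'}(L)$. Hence $D_\omega p^L\neq0$ exactly when the $a_j(L)$ decrease strictly along each block. Such an $L$ exists if and only if there is a free orbit.
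\end{proof}

\end{document}
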